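# A short proof of Lepski's plug-in oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepski proved that a tuning parameter selected by the Goldenshluger–Lepski rule in one estimation problem can be reused in another. His proof bounds the loss of the selected estimator, works back to its bias, and then runs two separate localization arguments. We bound the bias and the penalty of the selected parameter directly, and localize once. The proof takes half a page, drops one hypothesis and gives a smaller bound. Lepski's other two abstract oracle inequalities follow in a few lines. A separate last section removes a restriction from his application to partial derivatives.

## 1. The theorem

We follow [L]. Theorem numbers and comparisons refer to its arXiv version. We fix the sample size $n$ and the unknown $f$, and omit them from the notation. Fix $q\ge1$ and write $\|Y\|=(\mathbb E|Y|^q)^{1/q}$.

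### Setting

The data consist of two independent parts $X_1,X_2$. There are two targets, $A$ and $B$, in spaces with semi-metrics $\ell$ and $\rho$. For $h,\eta$ in a countable set $H$ we are given:

- estimators $\hat A_h,\hat A_{h,\eta}$ of $A$ and penalties $\Psi(h)>0$, all functions of $X_1$;
- estimators $\hat B_h$ of $B$, functions of $X_2$;
- nonrandom centres $\Lambda_h,\Lambda_{h,\eta},\Upsilon_h$ for these three families, typically their means.

For Problem A put
$$
b(h)=\ell(\Lambda_h,A),\qquad D(h)=\sup_\eta\ell(\Lambda_{h,\eta},\Lambda_\eta),\qquad \mathcal B(h)=b(h)+2D(h),\qquad \psi(h)=\|\Psi(h)\|.
$$
For Problem B put
$$
\mathcal E(h)=\|\rho(\hat B_h,\Upsilon_h)\|,\qquad r(h)=\|\rho(\hat B_h,B)\|\le\rho(\Upsilon_h,B)+\mathcal E(h).
$$
Given a constant $C\ge1$, define
$$
\begin{aligned}
\xi_1&=\sup_h\big[\ell(\hat A_h,\Lambda_h)-\Psi(h)\big]_+, &
\xi_2&=\sup_{h,\eta}\big[\ell(\hat A_{h,\eta},\Lambda_{h,\eta})-\min\{\Psi(h),\Psi(\eta)\}\big]_+,\\
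\xi_3&=\sup_h\big[\Psi(h)-C\psi(h)\big]_+, &
\xi_4&=\sup_h\big[\psi(h)-C\Psi(h)\big]_+.
\end{aligned}
$$
Lepski's hypotheses $\mathbf A^{\rm permute}$, $\mathbf A^{\rm upper}$ and $\mathcal A^{\rm upper}$ are, respectively:

- **(H1)** $\hat A_{h,\eta}=\hat A_{\eta,h}$ for all $h,\eta$.
- **(H2)** $\|\xi_1\|,\|\xi_2\|\le\varepsilon$.
- **(H3)** $\|\xi_3\|,\|\xi_4\|\le\varepsilon$.

The selection rule takes any $X_1$-measurable $\hat h\in H$ with $J(\hat h)\le\inf_hJ(h)+\varepsilon'$, where $\varepsilon'\le\varepsilon$ and
$$
J(h)=\hat R(h)+2\Psi(h),\qquad \hat R(h)=\sup_\eta\big[\ell(\hat A_{h,\eta},\hat A_\eta)-2\Psi(\eta)\big]_+ .
$$
Finally, set
$$
S=\inf_h\{\mathcal B(h)+2\psi(h)\},\qquad U=\{h:b(h)<4CS\},\qquad V=\{h:\psi(h)<2C^2S\}.
$$
Let $\delta$ be the infimum of $\psi(h)$ over all $h$ and all $f$. Lepski's bound divides by $\delta$, so we assume $\delta>0$. Note that $S\ge2\delta$.

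### The known result

**Theorem L** ([L, Theorem 2]). *Assume (H1)–(H3) and $\varepsilon'\le\delta/4$. Then*
$$
\|\rho(\hat B_{\hat h},B)\|\le\sup_{h\in U}\rho(\Upsilon_h,B)+\sup_{h\in V}\mathcal E(h)
+\frac{30\varepsilon}{\delta}\sup_{h\in H}\rho(\Upsilon_h,B)+\frac{5\varepsilon}{\delta}\sup_{h\in H}\mathcal E(h).
$$

The rule goes back to Goldenshluger and Lepski [GL09, GL11]; the abstract theory for Problem A is surveyed in [L22]. The only proof of Theorem L that I know is the one in [L]. It has four stages.

1. Bound the loss $\ell(\hat A_{\hat h},A)$ by comparing $\hat A_{\hat h}$ with $\hat A_h$. This is the usual analysis of such rules (compare [LM, Proposition 1]), and it is the proof of [L, Theorem 1].
2. Recover the bias $b(\hat h)$ from that loss. This costs a new term $\Psi(\hat h)$, which is bounded by a second use of the selection rule.
3. Bound $\mathbb P(\hat h\notin U)$ and $\mathbb P(\hat h\notin V)$ separately, with different remainders.
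4. Split the approximation error and the stochastic error of Problem B over these two events.

### What is new

**Theorem 1.** *Assume (H1)–(H3). Then*
$$
\|\rho(\hat B_{\hat h},B)\|\le\sup_{h\in U\cap V}r(h)+\frac{8\varepsilon}{CS}\,\sup_{h\in H}r(h).
$$

Since $r(h)\le\rho(\Upsilon_h,B)+\mathcal E(h)$ and $8/(CS)\le4/\delta$, this implies Theorem L with three improvements:

- Both leading suprema run over $U\cap V$ only.
- The constants $30$ and $5$ both become $4$.
- The condition $\varepsilon'\le\delta/4$ is not needed.

The main contribution is the proof. It rests on the observation that $J(\eta)$ already dominates $b(\eta)+\Psi(\eta)$, up to an additive term of oracle size that does not depend on $\eta$. Minimizing $J$ therefore controls both quantities at once.

We never need to bound the loss of $\hat A_{\hat h}$, so the detour through stages 1 and 2 disappears. Stages 3 and 4 become one pointwise inequality. The proof uses no cited result.

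In the noise-free case, where loss and bias coincide, the path in Step 2 below is the motivating computation of [GL09, §2.2]. The point here is to keep it anchored at the centre $\Lambda_\eta$ when noise is present. Step 1 and the use of independence are as in [L].

## 2. Proof of Theorem 1

Write $\xi=\xi_1+\xi_2$ and fix $h\in H$.

**Step 1: the criterion is small at $\hat h$.** For any $\eta$, the triangle inequality along $\hat A_{h,\eta}\to\Lambda_{h,\eta}\to\Lambda_\eta\to\hat A_\eta$ gives $\ell(\hat A_{h,\eta},\hat A_\eta)\le D(h)+2\Psi(\eta)+\xi$. Hence
$$
2\Psi(\hat h)\le J(\hat h)\le J(h)+\varepsilon\le D(h)+2\Psi(h)+\xi+\varepsilon. \tag{1}
$$

**Step 2: the criterion dominates bias plus penalty.** For any $\eta$, follow the path
$$
\Lambda_\eta\to\Lambda_{h,\eta}\to\hat A_{h,\eta}=\hat A_{\eta,h}\to\hat A_h\to\Lambda_h\to A .
$$
Bounding its five edges in order gives
$$
b(\eta)\le D(h)+[\Psi(\eta)+\xi_2]+[\hat R(\eta)+2\Psi(h)]+[\Psi(h)+\xi_1]+b(h).
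$$
That is, $b(\eta)+\Psi(\eta)\le J(\eta)+b(h)+D(h)+3\Psi(h)+\xi$. Taking $\eta=\hat h$ and using (1), we get
$$
b(\hat h)+\Psi(\hat h)\le\mathcal B(h)+5\Psi(h)+2\xi+\varepsilon. \tag{2}
$$

**Step 3: localization.** Put
$$
g(\eta)=\max\{b(\eta),\,2\psi(\eta)/C\},\qquad Z=2\xi+5\xi_3+2\xi_4+\varepsilon .
$$
Then $U\cap V=\{g<4CS\}$ and $\|Z\|\le12\varepsilon$.

By (1) and (2), both $b(\hat h)$ and $2\Psi(\hat h)$ are at most the right side of (2). Also $\psi(\hat h)/C\le\Psi(\hat h)+\xi_4$ and $\Psi(h)\le C\psi(h)+\xi_3$. Since $h$ was arbitrary,
$$
g(\hat h)\le\inf_h\{\mathcal B(h)+5C\psi(h)\}+Z\le\tfrac52CS+Z. \tag{3}
$$
Thus $\hat h\notin U\cap V$ forces $Z\ge\frac32CS$, and so
$$
r(\hat h)\le\sup_{U\cap V}r+\frac{2Z}{3CS}\,\sup_Hr. \tag{4}
$$
(If $S=\infty$, then $U\cap V=H$ and the last term is omitted.) By independence,
$$
\mathbb E\,\rho(\hat B_{\hat h},B)^q=\sum_h\mathbb P(\hat h=h)\,r(h)^q=\mathbb E\,r(\hat h)^q .
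$$
Taking norms in (4) proves the theorem. ∎

## 3. The other two oracle inequalities

Inequalities (1) and (2) use neither (H3) nor $\delta>0$. The oracle inequality for Problem A, whose proof was a prerequisite in [L], now follows from them with the same constants.

**Corollary 2** ([L, Theorem 1]). *Under (H1) and (H2),*
$$
\|\ell(\hat A_{\hat h},A)\|\le\inf_h\{\mathcal B(h)+5\psi(h)\}+6\varepsilon .
$$

*Proof.* We have $\ell(\hat A_{\hat h},A)\le b(\hat h)+\Psi(\hat h)+\xi_1$. Apply (2) and take norms. ∎

**Corollary 3.** *Assume (H1) and (H2). Suppose that $\rho(\Upsilon_h,B)\le C_\ell\,b(h)$ and $\mathcal E(h)\le C_{\mathcal E}\Psi(h)$ for all $h$. Then*
$$
\|\rho(\hat B_{\hat h},B)\|\le\inf_h\Big\{\big(C_\ell+\tfrac14C_{\mathcal E}\big)\mathcal B(h)+(5C_\ell+C_{\mathcal E})\psi(h)\Big\}+\big(5C_\ell+\tfrac32C_{\mathcal E}\big)\varepsilon .
$$

*Proof.* The left side equals $\|r(\hat h)\|$, which is at most $C_\ell\|b(\hat h)\|+C_{\mathcal E}\|\Psi(\hat h)\|$. Use (2) for the first term. Use (1) and $D\le\mathcal B/2$ for the second. ∎

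This is [L, Proposition 1] with smaller constants. The three coefficients there are $2C_\ell+C_{\mathcal E}$, $7C_\ell+2C_{\mathcal E}$ and $10C_\ell+3C_{\mathcal E}$.

## 4. A supplement: all partial derivatives from one bandwidth

Nothing above depends on this section. In [L, Theorem 7], the bandwidth selected for a density $f$ is reused to estimate $\partial^mf$. That theorem requires either $m_1=\dots=m_d$, or isotropic smoothness together with an isotropic grid. We remove this restriction by comparing $\hat h$ with its neighbours in the grid.

### Setting

Let $1<p<\infty$ and $q=p$. (At $p=1$ the rate in [L] does not tend to zero.) Both losses are the $L^p(\mathbb R^d)$ norm $|\cdot|_p$.

Fix an integer $s$ and exponents $0<\beta_j<s$. Let $\Delta^s_{u,j}$ denote the $s$-th difference with step $u$ in coordinate $j$. The Nikol'skii class $\mathcal F$ consists of the densities with
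$$
|f|_p\le L,\qquad |\Delta^s_{u,j}f|_p\le L|u|^{\beta_j}\quad\text{for all }u,j.
$$
When $p\ge2$ we also require $f\le F$ for a fixed $F$, as in [L].

Take an even, compactly supported $w\in C^s(\mathbb R)$ with integral one, and set
$$
k(y)=\sum_{i=1}^s\binom si\frac{(-1)^{i+1}}{i}\,w(y/i),\qquad K_h(x)=\prod_jh_j^{-1}k(x_j/h_j),\qquad \pi(h)=\prod_jh_j .
$$
Let $H$ consist of all $h\in\{1,\frac12,\frac14,\dots\}^d$ with $(\ln n)/n\le\pi(h)\le e^{-\sqrt{\ln n}}$.

Let $P_1,P_2$ be the empirical measures of two independent i.i.d. samples from $f$, of sizes $n$ and at least $n$. Take $A=f$, $B=\partial^mf$ and
$$
\hat A_h=K_h*P_1,\qquad \hat A_{h,\eta}=K_h*K_\eta*P_1,\qquad \hat B_h=(\partial^mK_h)*P_2,
$$
with their means as centres. Then (H1) holds. Put
$$
a=1-\frac1{\min(p,2)},\qquad \sigma(h)=(n\pi(h))^{-a}.
$$

Call the penalty *admissible* if the following hold uniformly over $f\in\mathcal F$:

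- (H2) and (H3) hold with a fixed $C$, and with $\varepsilon=O(n^{-\gamma})$ for every $\gamma>0$;
- $c_1\sigma\le\psi\le c_2\sigma$ for fixed $c_1,c_2>0$.

Lepski verifies these properties for his explicit penalty in [L, §3.4], building on [GL11]. Here they are a hypothesis.

**Theorem 4.** *Let the penalty be admissible, and let $m$ be any multi-index with $\theta=\sum_jm_j/\beta_j<1$. Put*
$$
\frac1\beta=\sum_j\frac1{\beta_j},\qquad t=\big(L^{1/\beta}/n\big)^{a/(1+a/\beta)}.
$$
*Then there is a constant $c$, independent of $n$ and $L$, such that for all large $n$*
$$
\sup_{f\in\mathcal F}\big\|\,|\hat B_{\hat h}-\partial^mf|_p\big\|\le c\,L^\theta t^{1-\theta}.
$$

This is the rate of [L, Theorem 7]. The bandwidth $\hat h$ does not depend on $m$.

*Proof.* Implied constants do not depend on $n$, $L$, $f$ or $h$.

**(a) Approximation.** Let $T_{u,j}$ be convolution with $u^{-1}k(\cdot/u)$ in coordinate $j$. Suppose $G\in L^p$ satisfies $|\Delta^s_{u,j}G|_p\lesssim L|u|^{\beta_j}$ for all $u,j$. The identity $T_{u,j}G-G=(-1)^{s+1}\int w(y)\Delta^s_{uy,j}G\,dy$ gives
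$$
|T_{u,j}G-G|_p\lesssim Lu^{\beta_j},\qquad |K_h*G-G|_p\lesssim L\sum_jh_j^{\beta_j}. \tag{5}
$$

As in [L], we need a Kolmogorov-type inequality. We obtain it by Bernstein's classical telescoping argument. Define $h(v)_j=(v/L)^{1/\beta_j}$. For $G\ne0$ let $v_i=2^{-i}|G|_p$, and let $Q_i$ be convolution with $K_{h(v_i)}$. Then $|Q_iG-G|_p\lesssim v_i$, and $\partial^mQ_i$ has operator norm $\lesssim(L/v_i)^\theta$ on $L^p$. Differentiate the $L^p$-convergent series
$$
G=Q_0^2G+\sum_{i\ge0}(Q_{i+1}+Q_i)(Q_{i+1}-Q_i)G
$$
term by term. The differentiated series converges absolutely in $L^p$, so the weak derivative exists and
$$
|\partial^mG|_p\lesssim\sum_iL^\theta v_i^{1-\theta}\lesssim L^\theta|G|_p^{1-\theta}.
$$
This applies to $G=f$ and to $G=K_h*f-f$.

**(b) Risk at a fixed bandwidth.** For independent centred variables $Y_i$, the von Bahr–Esseen and Rosenthal inequalities [BE, R] state that
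$$
\mathbb E\Big|\sum Y_i\Big|^p\le c_p\Big[\sum\mathbb E|Y_i|^p+\mathbf 1_{p>2}\Big(\sum\mathbb EY_i^2\Big)^{p/2}\Big].
$$
Apply this at each $x$, integrate, and use Young's inequality and $n\pi(h)\ge1$:
$$
\mathcal E(h)\lesssim n^{1/p-1}|\partial^mK_h|_p+\mathbf 1_{p>2}\,n^{-1/2}|\partial^mK_h|_2\,|f|_{p/2}^{1/2}\lesssim\sigma(h)\prod_jh_j^{-m_j}.
$$
Together with (a), this gives
$$
r(h)\lesssim L^\theta b(h)^{1-\theta}+\sigma(h)\prod_jh_j^{-m_j}. \tag{6}
$$
In particular $\sup_Hr\lesssim L+n^{|m|}$. Since $\mathbb P(Z>1/n)^{1/p}\le12n\varepsilon$, the event $Z>1/n$ contributes less than any power of $1/n$ to $\|r(\hat h)\|$.

From now on assume $Z\le1/n$. As $\sigma\ge n^{-1/2}$, the definitions of $\xi_3,\xi_4$ give $\Psi\asymp\sigma$ on $H$ for large $n$.

**(c) Comparison with the oracle.** Young's inequality gives $D(h)\le|k|_1^d\,b(h)$. We have $\sigma(h(t))=t$, and the dyadic rounding of $h(t)$ lies in $H$ for large $n$. So (5) gives $S\lesssim t$, and (3) gives
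$$
b(\hat h)+\sigma(\hat h)\lesssim t. \tag{7}
$$

**(d) Comparison with neighbours.** We claim that
$$
\sigma(\hat h)\lesssim L\hat h_j^{\beta_j}\qquad\text{for every }j. \tag{8}
$$
For $h\in H$, the triangle inequality gives
$$
\hat R(h)-\hat R(\hat h)\le\sup_\eta|\hat A_{h,\eta}-\hat A_{\hat h,\eta}|_p\le\Psi(h)+\Psi(\hat h)+2\xi_2+|k|_1^d\,|\Lambda_h-\Lambda_{\hat h}|_p .
$$
Combining this with $J(\hat h)\le J(h)+\varepsilon$, we get
$$
\Psi(\hat h)\le3\Psi(h)+Z+|k|_1^d\,|\Lambda_h-\Lambda_{\hat h}|_p. \tag{9}
$$
Let $h$ be $\hat h$ with its $j$-th coordinate multiplied by a fixed power of two, $M$.

Suppose first that $h\in H$. Since $\Psi\asymp\sigma$ and $\sigma(h)=M^{-a}\sigma(\hat h)$, a large enough constant $M$ ensures $3\Psi(h)+Z\le\Psi(\hat h)/2$ for large $n$. Then (9) and (5) give
$$
\sigma(\hat h)\lesssim|\Lambda_h-\Lambda_{\hat h}|_p\lesssim|T_{M\hat h_j,j}f-T_{\hat h_j,j}f|_p\lesssim L\hat h_j^{\beta_j}.
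$$

If $h\notin H$, then $M\hat h_j>1$ or $M\pi(\hat h)>e^{-\sqrt{\ln n}}$. In both cases $\hat h_j>e^{-\sqrt{\ln n}}/M$. Since $t$ decays like a power of $n$, we have $L\hat h_j^{\beta_j}\ge t$ for large $n$, and (8) follows from (7).

Finally, (8) gives $\prod_j\hat h_j^{-m_j}\lesssim(L/\sigma(\hat h))^\theta$. By (6) and (7),
$$
r(\hat h)\lesssim L^\theta\big(b(\hat h)^{1-\theta}+\sigma(\hat h)^{1-\theta}\big)\lesssim L^\theta t^{1-\theta}.
$$
The risk equals $\|r(\hat h)\|$, so the theorem follows. ∎

## References

[BE] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965), 299–303.

[GL09] A. Goldenshluger and O. Lepski, Structural adaptation via $\mathbb L_p$-norm oracle inequalities, *Probab. Theory Related Fields* 143 (2009), 41–71. arXiv:0704.2492.

[GL11] A. Goldenshluger and O. Lepski, Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality, *Ann. Statist.* 39 (2011), 1608–1632. arXiv:1009.1016.

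[L] O. V. Lepski, Some new ideas in nonparametric estimation, arXiv:1603.03934 (2016). Published as: A new approach to estimator selection, *Bernoulli* 24 (2018), 2776–2810.

[L22] O. V. Lepski, Theory of adaptive estimation, *Proc. Int. Cong. Math. 2022*, Vol. 7, 5478–5498.

[LM] C. Lacour and P. Massart, Minimal penalty for Goldenshluger–Lepski method, *Stochastic Process. Appl.* 126 (2016), 3774–3789. arXiv:1503.00946.

[R] H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, *Israel J. Math.* 8 (1970), 273–303.
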